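\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,a4wide,hyperref}

\newtheorem{thmintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\op}{\mathrm{op}}

\title{Lattices of Hopf Images in Compact Quantum Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

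\begin{abstract}
The closed quantum subgroups of a quantum group form a lattice whose joins are Hopf images. We show that there is a number $N_0$ such that every finite lattice is the lattice of all non-trivial closed quantum subgroups of a quantum permutation group on $N_0$ points. We also characterize the intervals in subgroup lattices of compact quantum groups: they are exactly the opposites of algebraic lattices. Each such lattice that is countably based occurs as an interval inside $S_N^+$ for every $N\geq10$, and between $S_N$ and $U_N^+$ for every $N\geq5$.
\end{abstract}
\maketitle

\section*{Introduction}
A quantum group has too few points for generation to be defined by multiplying them. Its place is taken by the \emph{Hopf image} of a morphism, the smallest closed quantum subgroup through which the morphism factors. It was introduced for Hopf algebras by Banica and Bichon \cite{BB10} and constructed for all locally compact quantum groups by J\'oziak, Kasprzak and So{\l}tan \cite{JKS}. Hopf images provide the joins in the lattice $\Sub(\GG)$ of closed quantum subgroups of $\GG$. These joins carry analytic information, for they are the tool behind the proofs of Connes embeddability and residual finite dimensionality in \cite{BCV,Chi}.

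We ask what laws generation obeys, that is, what $\Sub(\GG)$ can look like when $\GG$ is compact. In the two classical families it is severely restricted. If $\GG$ is the dual of a discrete group, then $\Sub(\GG)$ is opposite to a lattice of normal subgroups, so it is modular. If the non-trivial closed subgroups of a compact group form a finite lattice, then the group is finite with a unique minimal subgroup, so it is a cyclic $p$-group or a generalized quaternion group. Even intervals are restricted. The finite lattice representation problem (see \cite{PP}) was recently answered in the negative in \cite{OAI}, and so some finite lattice is not an interval of closed subgroups of any finite or profinite group.

For genuine quantum groups, the lattice has been computed in particular cases, such as $S_4^+$ \cite{BB09}, and modular laws hold under normality assumptions \cite{CHK}. Uncountable families of quantum subgroups of $O_N^+$ containing $S_N$ were described by Raum and Weber \cite{RW}; they are parametrized by normal subgroups of a discrete group, and so again form modular lattices. Our main result says that, in general, no restriction survives. We write $\Sub^\times(\GG)$ for $\Sub(\GG)$ with the trivial subgroup removed.

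\begin{thmintro}\label{thmintro:exact}
There is a number $N_0$ such that every finite lattice is isomorphic to $\Sub^\times(\GG)$ for some closed quantum subgroup $\GG$ of the quantum permutation group $S_{N_0}^+$.
\end{thmintro}

The same $N_0$ serves for many infinite lattices, see Theorem \ref{thm:exact}. For intervals we obtain a complete answer. The lattice-theoretic terms are recalled in Section \ref{sec:lattices}.

\begin{thmintro}\label{thmintro:intervals}
A lattice $L$ is isomorphic to an interval in $\Sub(\GG)$ for some compact quantum group $\GG$ if and only if $L^{\op}$ is algebraic. In that case $\GG$ can be chosen so that $\Sub(\GG)$ is $L$ with a two-element chain attached below it.
\end{thmintro}

This is the compact counterpart of T\r{u}ma's theorem \cite{Tuma} that every algebraic lattice is an interval in the subgroup lattice of a discrete group. The phenomenon is already present in free quantum groups of small size, and among the quantum groups containing $S_N$, which are the object of the classification programme built on categories of partitions.

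\begin{thmintro}\label{thmintro:free}
Suppose that $L^{\op}$ is algebraic and countably based, for instance that $L$ is finite. Then $L$ is isomorphic to an interval in each of the following lattices:
\begin{enumerate}
\item[(i)] $\Sub(S_N^+)$ for $N\geq10$;
\item[(ii)] $\Sub(O_N^+)$ for $N\geq6$;
\item[(iii)] $\{\GG\mid S_N\subset\GG\subset U_N^+\}$ for $N\geq5$.
\end{enumerate}
\end{thmintro}

In the examples behind Theorem \ref{thmintro:exact} the Hopf image of every morphism can be read off explicitly, and single quantum points already generate all the subgroups.

\begin{thmintro}\label{thmintro:points}
In Theorem \ref{thmintro:exact} one can choose $\GG$ so that each of its closed quantum subgroups is the Hopf image of an irreducible representation of $C^u(\GG)$.
\end{thmintro}

We do not know whether every finite lattice is of the form $\Sub(\GG)$ with the trivial subgroup included. We have not computed $N_0$, and we do not claim that the bounds in Theorem \ref{thmintro:free} are optimal.

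Our quantum groups are crossed products, in the sense of Wang \cite{Wang}, of a profinite group $K$ by a discrete group $\Gamma$. The point is that $\Gamma$ enters on the dual side. It forces every quantum subgroup to lie over a $\Gamma$-invariant subgroup of $K$, while its own subgroups remain invisible. Several ideas from group theory are then used to prescribe the invariant subgroups. For $K$ we take a twisted power of a finite simple group. In the finite case the invariant subgroups of such powers were used by Baddeley and Lucchini \cite{BL} and Aschbacher \cite{Asch}, and the untwisted version goes back to Kurzweil \cite{Kur}. The group $\Gamma$ is built by extending a semilattice-valued labelling step by step, as in Repnitski\u{\i}'s proof of T\r{u}ma's theorem \cite{Rep}. We have to carry along a partial homomorphism to the simple group and to destroy all its unwanted extensions. Finally, $\Gamma$ is replaced by one fixed finitely generated simple group, a twisted Brin--Thompson group of Belk and Zaremsky \cite{BZ}.

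Section \ref{sec:preliminaries} fixes notation and proves the necessity in Theorem \ref{thmintro:intervals}. In Section \ref{sec:crossed} we determine the quantum subgroups of the crossed products. Section \ref{sec:construction} constructs $\Gamma$, and Section \ref{sec:transfer} moves the construction into a fixed group. Theorems \ref{thmintro:exact}--\ref{thmintro:free} are proved in Section \ref{sec:realization}. Section \ref{sec:examples} contains the proof of Theorem \ref{thmintro:points} and some examples.

\section{Preliminaries}\label{sec:preliminaries}
\subsection{Lattices}\label{sec:lattices}
Lattices are non-empty, and $L^{\op}$ is $L$ with the order reversed. An element $p$ of a complete lattice $D$ is \emph{compact} if $p\leq\bigvee X$ implies $p\leq\bigvee X_0$ for some finite $X_0\subseteq X$. The set $P$ of compact elements contains $0$ and is closed under finite joins. The lattice $D$ is \emph{algebraic} if every element is a join of compact elements, and we call it \emph{countably based} if moreover $P$ is countable. In a finite lattice all elements are compact. We use two elementary facts about algebraic lattices.
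\begin{enumerate}
\item If a non-empty set $J\subseteq P$ is downward closed in $P$ and closed under finite joins, then $J=\{p\in P\mid p\leq\bigvee J\}$.
\item Every interval $[a,b]$ is algebraic, since the elements $a\vee p$ with $p\in P$, $p\leq b$ are compact in it.
\end{enumerate}

\subsection{Compact quantum groups and their subgroups}
For a compact quantum group $\GG$, let $\OO(\GG)$ be the Hopf ${}^*$-algebra spanned by the coefficients of its finite dimensional unitary representations, and let $C^u(\GG)$ be its enveloping $C^*$-algebra. Every Hopf ${}^*$-algebra generated by coefficients of finite dimensional unitary corepresentations is of this form, and the Haar state $h_\GG$ is faithful on $\OO(\GG)$ \cite{DK}. By \cite[Section 6]{DKSS}, closed quantum subgroups $\HH\subset\GG$, in the sense of Vaes or of Woronowicz, correspond to surjective Hopf ${}^*$-homomorphisms $\pi_\HH\colon\OO(\GG)\to\OO(\HH)$. Thus $\Sub(\GG)^{\op}$ is the lattice of Hopf ${}^*$-ideals of $\OO(\GG)$, and joins in the latter are sums.

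The Hopf image of $\beta\in\Mor(C^u(\GG),B)$ is the smallest $\HH\in\Sub(\GG)$ such that $\beta$ factors through $C^u(\HH)$, see \cite[Theorem 1]{JKS}.

An embedding $\GG\subset U_N^+$ is the same thing as an $N$-dimensional unitary representation $U$ such that $\overline U$ is unitary and the coefficients of $U$ generate $\OO(\GG)$ as a ${}^*$-algebra. It is an embedding in $O_N^+$ if the coefficients are self-adjoint, and in $S_N^+$ if $U$ is \emph{magic}, i.e.~the coefficients are projections.

\begin{proposition}\label{prop:algebraic}
For every compact quantum group $\GG$ the lattice $\Sub(\GG)^{\op}$ is algebraic.
\end{proposition}
\begin{proof}
Let $U\in M_n(\OO(\GG))$ be a unitary representation, let $\xi\in\mathbb C^n$ and put $x_i=\sum_jU_{ij}\xi_j-\xi_i1$. We have $\varepsilon(x_i)=0$ and
\[\Delta(x_i)=\sum_kU_{ik}\otimes x_k+x_i\otimes1,\]
so the $x_i$ span a coideal $V$. The ideal $I_{U,\xi}$ generated by $\sum_{m\in\ZZ}S^m(V+V^*)$ is the smallest Hopf ${}^*$-ideal containing $x_1,\dots,x_n$. It is therefore compact.

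Let $\HH\in\Sub(\GG)$, and let $\HH'\supset\HH$ be defined by the sum of the ideals $I_{U,\xi}$ contained in $\ker\pi_\HH$. Then $\HH$ and $\HH'$ fix the same vectors in every $U$. Since $(\id\otimes h_\HH\pi_\HH)U$ is the orthogonal projection onto these vectors, $h_\HH\pi_\HH=h_{\HH'}\pi_{\HH'}$. By faithfulness of the Haar states, $\ker\pi_\HH=\ker\pi_{\HH'}$.
\end{proof}

\subsection{HNN extensions}\label{sec:HNN}
Let $u,v$ be elements of infinite order in a group $G$, and let $G'=\langle G,r\mid rur^{-1}=v\rangle$. A word
\[x_0r^{\epsilon_1}x_1\cdots r^{\epsilon_n}x_n\qquad(x_i\in G,\ \epsilon_i=\pm1)\]
is \emph{reduced} if it has no subword $ru^mr^{-1}$ or $r^{-1}v^mr$ with $m\in\ZZ$. We call the $x_i$ its \emph{coefficients}. The group $G$ embeds in $G'$, and by Britton's lemma a reduced word with $n\geq1$ does not represent an element of $G$. If two reduced words with coefficients $(x_i)$ and $(y_i)$ represent the same element, then they have the same sequence of exponents and, with $W=\langle u\rangle\cup\langle v\rangle$,
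\begin{equation}\label{eq:britton}
y_0\in x_0W,\qquad y_i\in Wx_iW\quad\text{for all }i.
\end{equation}
See \cite[Section IV.2]{LS}.

\subsection{A twisted Brin--Thompson group}\label{sec:BT}
Let $F_2$ be the free group of rank two and let $Y=(\{0,1\}^{\mathbb N})^{F_2}$. Suppose that $w$ assigns to each $s\in F_2$ a finite binary word $w(s)$, empty for all but finitely many $s$. For such $w$ and for $\gamma\in F_2$ define maps $P_w,\tau_\gamma\colon Y\to Y$ by
\[(P_wy)(s)=w(s)y(s),\qquad(\tau_\gamma y)(s)=y(\gamma^{-1}s),\]
where $w(s)y(s)$ is the concatenation. The clopen sets $P_w(Y)$ are called \emph{bricks}. Let $T$ be the group of those homeomorphisms of $Y$ for which $Y$ has a finite partition into bricks $P_w(Y)$, on each of which the homeomorphism has the form $P_{w'}\tau_\gamma P_w^{-1}$. This is the twisted Brin--Thompson group of the translation action of $F_2$ on itself.

Belk and Zaremsky \cite{BZ} prove that the twisted Brin--Thompson group of a faithful action on a countable set is simple, and that it is finitely generated when the acting group is finitely generated and has finitely many orbits. In particular:
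\begin{theorem}[\cite{BZ}]\label{thm:BZ}
The group $T$ is simple and finitely generated.
\end{theorem}
Flipping the first digit of one coordinate is an involution in $T$. Hence $T$ is generated by involutions, and so by finitely many of them, say $t_1,\dots,t_k$. We put
\begin{equation}\label{eq:N0}
N_0=5+2k.
\end{equation}

\section{Quantum subgroups of crossed products}\label{sec:crossed}
\subsection{Reduction to invariant subgroups}
Let a discrete group $\Gamma$ act by continuous automorphisms on a profinite group $K$. The algebraic crossed product $\OO(K)\rtimes\Gamma$ is spanned by the elements $Fu_g$, where $F$ is a locally constant function on $K$ and $g\in\Gamma$. With the coproduct
\[\Delta(Fu_g)=\Delta_K(F)(u_g\otimes u_g)\]
it is the Hopf ${}^*$-algebra of a compact quantum group of Kac type \cite{Wang}, which we denote by $\GG(K,\Gamma)$. Each $\Gamma$-invariant closed subgroup $K'\subseteq K$ gives a closed quantum subgroup $\GG(K',\Gamma)$, and this assignment preserves and reflects inclusions. The trivial subgroup of $K$ gives $\widehat\Gamma$.

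\begin{proposition}\label{prop:subgroups}
\begin{enumerate}
\item[(i)] Every closed quantum subgroup of $\GG(K,\Gamma)$ containing $\widehat\Gamma$ equals $\GG(K',\Gamma)$ for an invariant closed subgroup $K'\subseteq K$.
\item[(ii)] Suppose that $\Gamma$ is simple and acts non-trivially on each non-trivial invariant closed subgroup of $K$. Then the same holds for every non-trivial closed quantum subgroup of $\GG(K,\Gamma)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\HH\subset\GG(K,\Gamma)$. The image of $\OO(K)$ in $\OO(\HH)$ is $\OO(K')$ for a closed subgroup $K'\subseteq K$. As $\OO(K)\cap\ker\pi_\HH$ is preserved under conjugation by each $u_g$, the subgroup $K'$ is invariant. Thus $\pi_\HH$ descends to a surjection
\[\pi\colon\OO(K')\rtimes\Gamma\to\OO(\HH)\]
which is injective on $\OO(K')$. We regard $\OO(K')$ as a subalgebra of $\OO(\HH)$ and put
\[R=\{g\in\Gamma\mid\pi(u_g)\in\OO(K')\}.\]
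This is a normal subgroup of $\Gamma$. It acts trivially on $K'$, because $\OO(K')$ is commutative.

Suppose that $R$ is trivial. For $g\neq e$, the one-dimensional representation $\pi(u_g)^*$ of $\HH$ is then inequivalent to every irreducible representation of $K'$. The orthogonality relations give $h_\HH(F\pi(u_g))=0$ for all $F\in\OO(K')$. Hence for $x=\sum_gu_gF_g$ we have
\[h_\HH(\pi(x^*x))=\sum_g\int_{K'}|F_g|^2.\]
So $\pi$ is injective and $\HH=\GG(K',\Gamma)$.

If $\HH\supset\widehat\Gamma$, then the quotient map $\OO(\HH)\to\mathbb C\Gamma$ sends $\OO(K')$ to scalars and $\pi(u_g)$ to $g$. So $R$ is trivial, which proves (i). In the situation of (ii), either $R$ is trivial or $R=\Gamma$. In the second case $\Gamma$ acts trivially on $K'$, so $K'$ is trivial. All $\pi(u_g)$ are then scalars and $\HH$ is trivial.
\end{proof}

\subsection{Twisted powers of a simple group}
Let $\Sigma$ be a finite non-abelian simple group, identified with the group of inner automorphisms in $\Aut(\Sigma)$. The group $\Gamma$ acts on $\Sigma^\Gamma$ by $(gf)(x)=f(g^{-1}x)$, and we write $\ev_x(f)=f(x)$. For a subgroup $H\subseteq\Gamma$ and a homomorphism $\phi\colon H\to\Aut(\Sigma)$ put
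\[K(H,\phi)=\{f\in\Sigma^\Gamma\mid f(xh)=\phi(h)^{-1}(f(x))\text{ for all }x\in\Gamma,\ h\in H\}.\]
This is an invariant closed subgroup. Evaluation on coset representatives identifies it with $\Sigma^{\Gamma/H}$, and $\Gamma$ permutes the factors transitively.

\begin{df}
An \emph{extension} of $(H,\phi)$ is a pair $(H',\phi')$, where $H'$ is a subgroup of $\Gamma$ containing $H$ and $\phi'\colon H'\to\Aut(\Sigma)$ is a homomorphism restricting to $\phi$. The set of extensions, ordered by the relation of extension, is denoted by $\Ext_\Gamma(H,\phi)$.
\end{df}

\begin{proposition}\label{prop:twisted}
The map $(H',\phi')\mapsto K(H',\phi')$ is an order anti-isomorphism from $\Ext_\Gamma(H,\phi)$ onto the set of invariant closed subgroups $K'\subseteq K(H,\phi)$ with $\ev_e(K')=\Sigma$. If $\phi(H)\supseteq\Sigma$, then these are all the non-trivial invariant closed subgroups of $K(H,\phi)$, and $\Gamma$ acts non-trivially on each of them.
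\end{proposition}
\begin{proof}
Let $K'$ be as in the statement and put $N_x=K'\cap\ker\ev_x$. Then $N_x=xN_e$ and $\ev_x(K')=\Sigma$ for all $x\in\Gamma$. Let $H'$ be the stabilizer of $N_e$ in $\Gamma$. For $h\in H'$ the surjections $\ev_h,\ev_e\colon K'\to\Sigma$ have the same kernel, so there is a unique $\phi'(h)\in\Aut(\Sigma)$ with $\ev_h=\phi'(h)^{-1}\circ\ev_e$ on $K'$. By invariance,
\[f(xh)=\phi'(h)^{-1}(f(x))\qquad(f\in K',\ x\in\Gamma,\ h\in H').\]
It follows that $\phi'$ is a homomorphism, that $(H',\phi')$ extends $(H,\phi)$, and that $K'\subseteq K(H',\phi')$.

Let $x_1,\dots,x_n$ lie in distinct cosets of $H'$, so that the $N_{x_i}$ are distinct. We show by induction that $(\ev_{x_1},\dots,\ev_{x_n})$ maps $K'$ onto $\Sigma^n$. Put $N=N_{x_1}\cap\dots\cap N_{x_{n-1}}$. Then $K'/N\cong\Sigma^{n-1}$, and the only normal subgroups of this group with quotient $\Sigma$ are the kernels of the coordinate projections. Hence $N\not\subseteq N_{x_n}$. The normal subgroup $\ev_{x_n}(N)$ is therefore all of $\Sigma$, which completes the induction. So $K'$ is dense in $K(H',\phi')$, and the two groups are equal.

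Applied to a group $K(H',\phi')$, the above procedure returns $(H',\phi')$. Applied to a smaller group, it returns an extension of $(H',\phi')$. This proves the first assertion.

Suppose now that $\phi(H)\supseteq\Sigma$, and let $K'$ be any non-trivial invariant closed subgroup of $K(H,\phi)$. The group $\ev_x(K')$ does not depend on $x$, so it is non-trivial. For $h\in H$ we have $\ev_e(hf)=\phi(h)(\ev_e(f))$. Thus $\ev_e(K')$ is normal in $\Sigma$, hence equal to $\Sigma$, and $H$ acts non-trivially on $K'$.
\end{proof}

Combining Propositions \ref{prop:subgroups} and \ref{prop:twisted} we obtain:
\begin{corollary}\label{cor:lattice}
Let $\Gamma$ be simple, let $\phi(H)\supseteq\Sigma$ and let $\GG=\GG(K(H,\phi),\Gamma)$. Then $\Sub^\times(\GG)^{\op}$ is isomorphic to $\Ext_\Gamma(H,\phi)$ with a new greatest element adjoined. The new element corresponds to $\widehat\Gamma$.
\end{corollary}

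\section{Construction of the discrete group}\label{sec:construction}
In this section $D$ is an algebraic lattice whose greatest element $1$ is compact and different from $0$, and $P$ is its set of compact elements. Our goal is the following.

\begin{theorem}\label{thm:group}
There exist a simple group $\Gamma$, a subgroup $H\subseteq\Gamma$ and a surjective homomorphism $\phi\colon H\to\Sigma$ such that $\Ext_\Gamma(H,\phi)\cong D\setminus\{1\}$. If $D$ is countably based, then $\Gamma$ can be taken countable.
\end{theorem}

\subsection{Labelled groups}
\begin{df}
A \emph{labelled group} is a group $G$ with maps $\delta\colon G\to P$ and $\phi\colon\{g\in G\mid\delta(g)\neq1\}\to\Sigma$ such that
\begin{enumerate}
\item $G_a=\{g\in G\mid\delta(g)\leq a\}$ is a subgroup for every $a\in D$;
\item $\phi$ is a homomorphism on $G_a$ for every $a\neq1$.
\end{enumerate}
An \emph{enlargement} of $G$ is a labelled group containing $G$ as a subgroup, whose maps $\delta$ and $\phi$ extend those of $G$.
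\end{df}
Condition (1) is equivalent to $\delta(e)=0$, $\delta(g^{-1})=\delta(g)$ and $\delta(gh)\leq\delta(g)\vee\delta(h)$. The union of a chain of enlargements is a labelled group. Any group containing $G$ becomes an enlargement of $G$ if all new elements receive the label $1$.

We start from $G^{(0)}=\Sigma\times\ZZ^{(P)}$, where $\ZZ^{(P)}$ is the free abelian group with basis $(z_p)_{p\in P}$, and
\[\delta\Bigl(\sigma\prod_pz_p^{n_p}\Bigr)=\bigvee\{p\mid n_p\neq0\},\qquad\phi\Bigl(\sigma\prod_pz_p^{n_p}\Bigr)=\sigma.\]
In every enlargement of $G^{(0)}$ we have, for $\sigma\in\Sigma$ and $p,q\in P$,
\begin{equation}\label{eq:start}
\delta(\sigma)=0,\qquad\phi(\sigma)=\sigma,\qquad\delta(z_p)=p,\qquad\delta(z_pz_q)=p\vee q.
\end{equation}

\subsection{The basic step}
Call a pair $(g,h)$ of elements of a labelled group \emph{admissible} if $\delta(h)\leq\delta(g)\neq0$ and, in addition, $\delta(g)=1$ or $\phi(h)=e$. The next lemma adds a relation by which $g$ produces $h$, with the help of elements labelled $0$.

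\begin{lemma}\label{lem:step}
Let $(g,h)$ be an admissible pair in a labelled group $G$. Then $G$ has an enlargement $G'$, generated by $G$ and two elements $t,r$, such that
\begin{equation}\label{eq:witness}
\delta(t)=\delta(r)=0,\qquad\phi(t)=\phi(r)=e,\qquad h=rur^{-1}u^{-1},\quad\text{where }u=tgtg^{-1}t.
\end{equation}
\end{lemma}
\begin{proof}
Put $c=\delta(g)$. Note that $g\neq e$, since $c\neq0$.

\emph{Step 1: adjoining $t$.} Let $\widetilde G=G*\langle t\rangle$, with $t$ of infinite order. Label an element of $\widetilde G$ by the join of the labels of the $G$-syllables in its normal form. Then $\widetilde G_a=G_a*\langle t\rangle$, and for $a\neq1$ we extend $\phi$ to this group by $\phi(t)=e$. This makes $\widetilde G$ an enlargement of $G$.

Let $v=hu$. For $m\neq0$, the normal forms of $u^m$ and $v^m$ have all their $G$-syllables in $\{g^{\pm1},h^{\pm1}\}$, and at least two of these syllables are equal to $g^{\pm1}$. So $u$ and $v$ have infinite order, and with $W=\langle u\rangle\cup\langle v\rangle$ we have
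\begin{equation}\label{eq:labelW}
\delta(w)=c\qquad\text{for all }w\in W\setminus\{e\}.
\end{equation}
In the normal form of a product $xy$, every syllable with at most one exception is a syllable of $x$ or of $y$. Hence, for $x,y\in\widetilde G$,
\begin{equation}\label{eq:halves}
xy\in W\setminus\{e\}\quad\Longrightarrow\quad\delta(x)\geq c\ \text{ or }\ \delta(y)\geq c.
\end{equation}

\emph{Step 2: adjoining $r$ and extending $\delta$.} Let $G'=\langle\widetilde G,r\mid rur^{-1}=v\rangle$. Define the \emph{weight} of a reduced word to be the join of the labels of its coefficients. We claim that among the weights of the reduced words representing a given $z\in G'$ there is a least one.

Take two different reduced words for $z$, with coefficients $(x_i)$, $(y_i)$ and weights $\ell$, $\ell'$. By \eqref{eq:britton} and \eqref{eq:labelW} we have $\ell\vee c=\ell'\vee c$. Let $i$ be the first index with $x_i\neq y_i$. Cancelling the common initial segment and applying \eqref{eq:britton}, we get $x_i^{-1}y_i\in W\setminus\{e\}$. By \eqref{eq:halves}, $\ell\geq c$ or $\ell'\geq c$. Consequently there are two possibilities. Either all reduced words for $z$ have weight at least $c$, and then all the weights are equal. Or exactly one has a weight $\ell\not\geq c$, and then all the others have weight $\ell\vee c$. This proves the claim.

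Let $\delta(z)\in P$ be this least weight. This extends the labelling of $\widetilde G$. We check that
\begin{equation}\label{eq:levels}
\{z\in G'\mid\delta(z)\leq a\}=\langle\widetilde G_a,r\rangle\qquad(a\in D).
\end{equation}
The inclusion $\subseteq$ is clear. By \eqref{eq:labelW}, we have $W\subseteq\widetilde G_a$ if $c\leq a$, and $W\cap\widetilde G_a=\{e\}$ otherwise. In both cases, reducing a word with coefficients in $\widetilde G_a$ keeps the coefficients in $\widetilde G_a$. This gives the other inclusion. In particular the sets $G'_a$ are subgroups, and $\delta(r)=0$.

\emph{Step 3: extending $\phi$.} Let $a\neq1$. By \eqref{eq:levels}, the group $G'_a$ is a quotient of
\[\langle\widetilde G_a,r\mid rur^{-1}=v\rangle\quad\text{if }c\leq a,\qquad\qquad\widetilde G_a*\langle r\rangle\quad\text{if }c\not\leq a.\]
The quotient map takes reduced words to reduced words, by the description of $W\cap\widetilde G_a$ above. By Britton's lemma it is an isomorphism. If $c\leq a$, then $c\neq1$, so $\phi(h)=e$ by admissibility; hence $\phi(u)=\phi(g)\phi(g)^{-1}=e$ and $\phi(v)=e$. In both cases, therefore, $\phi$ extends from $\widetilde G_a$ to a homomorphism $\phi_a\colon G'_a\to\Sigma$ with $\phi_a(r)=e$.

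For $z\in G'_a$, the homomorphisms $\phi_a$ and $\phi_{\delta(z)}$ agree on the generators of $G'_{\delta(z)}$, and so at $z$. Thus $\phi(z)=\phi_{\delta(z)}(z)$ defines the required map. Finally, $rur^{-1}=hu$ is the relation in \eqref{eq:witness}.
\end{proof}

\subsection{Identification of the extensions}
\begin{proof}[Proof of Theorem \ref{thm:group}]
We define enlargements $G^{(0)}\subseteq G^{(1)}\subseteq\cdots$ as follows. Given $G^{(n)}$, well-order its admissible pairs and apply Lemma \ref{lem:step} to each of them in turn, taking unions at limit stages. Embed the resulting group in a simple group $G^{(n+1)}$ and label the new elements by $1$. This is possible because every group embeds in a simple group, and every countable group in a countable simple group \cite[Section IV.3]{LS}.

The union $\Gamma$ of the $G^{(n)}$ is a simple labelled group, and it is countable if $P$ is. Every admissible pair in $\Gamma$ has elements $t,r$ satisfying \eqref{eq:witness}. Put $H=\Gamma_0$. By \eqref{eq:start}, $\phi$ maps $H$ onto $\Sigma$. Consider the map
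\[D\setminus\{1\}\to\Ext_\Gamma(H,\phi),\qquad a\mapsto(\Gamma_a,\phi|_{\Gamma_a}).\]
It preserves and reflects the order, because $\delta$ maps onto $P$ and $D$ is algebraic. We have to show that it is surjective.

Let $(H',\phi')$ be an extension. Suppose that $(g,h)$ is admissible and $g\in H'$, and take $t,r,u$ as in \eqref{eq:witness}. Then $t$ and $r$ lie in $\ker\phi'$, which is normal in $H'$. So $u=t(gtg^{-1})t$ lies in $\ker\phi'$ as well, and we conclude that
\begin{equation}\label{eq:forced}
h\in H'\quad\text{and}\quad\phi'(h)=e.
\end{equation}
If some $g\in H'$ had label $1$, then $(g,\sigma)$ would be admissible for every $\sigma\in\Sigma$. As $\phi'(\sigma)=\sigma$, this contradicts \eqref{eq:forced}. Hence $1\notin\delta(H')$.

Next we show that, for $g\in H'$,
\begin{equation}\label{eq:below}
\Gamma_{\delta(g)}\subseteq H'\quad\text{and}\quad\phi'=\phi\text{ on }\Gamma_{\delta(g)}.
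\end{equation}
This is clear if $\delta(g)=0$. Otherwise let $x\in\Gamma_{\delta(g)}$, and write $x=\sigma h$ with $\sigma=\phi(x)\in\Sigma\subseteq H$. Then $\delta(h)\leq\delta(g)$ and $\phi(h)=e$, so $(g,h)$ is admissible. By \eqref{eq:forced}, $x\in H'$ and $\phi'(x)=\sigma$.

By \eqref{eq:below} and \eqref{eq:start}, the set $J=\delta(H')$ is downward closed in $P$ and closed under finite joins. Hence $J=\{p\in P\mid p\leq a\}$ for $a=\bigvee J$. Since $1$ is compact and does not belong to $J$, we have $a\neq1$. Using \eqref{eq:below} once more, $H'=\Gamma_a$ and $\phi'=\phi|_{\Gamma_a}$.
\end{proof}

We shall also use T\r{u}ma's theorem, in a form which follows at once from the construction.
\begin{corollary}\label{cor:tuma}
Let $D'$ be a countably based algebraic lattice and let $E$ be a group containing a non-abelian free group. Then $D'$ is isomorphic to an interval $[H_0,H_1]$ in the subgroup lattice of $E$.
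\end{corollary}
\begin{proof}
Let $D$ be $D'$ with a new greatest element adjoined; this element is compact. Theorem \ref{thm:group} gives a countable $\Gamma$ with $\Ext_\Gamma(H,\phi)\cong D'$. Let $(H',\phi')$ be the greatest extension. The extensions are then exactly the restrictions of $\phi'$ to the subgroups between $H$ and $H'$, so $[H,H']\cong D'$. Choose a free subgroup $H_1\subseteq E$ of countably infinite rank and a surjection $H_1\to H'$, and let $H_0$ be the preimage of $H$.
\end{proof}

\section{Passing to a fixed simple group}\label{sec:transfer}
The group of Theorem \ref{thm:group} depends on the lattice and is not finitely generated. We now move the poset of extensions, without changing it, into the group $T$ of Section \ref{sec:BT}.

\begin{df}
Let $M$ be a subgroup of a group $E$. A surjective homomorphism $\psi\colon M\to\Gamma$ is \emph{separating} in $E$ if for all $g\in E\setminus M$ and $\gamma\in\Gamma$ there is $m\in M$ with
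\[\psi(m)=\gamma\quad\text{and}\quad gmg^{-1}\in\ker\psi.\]
\end{df}

\begin{lemma}\label{lem:transfer}
Let $\psi\colon M\to\Gamma$ be separating in $E$, let $H\subseteq\Gamma$ and let $\phi\colon H\to\Sigma$ be surjective. Then every extension of $(\psi^{-1}(H),\phi\psi)$ in $E$ is defined on a subgroup of $M$, and
\[\Ext_E(\psi^{-1}(H),\phi\psi)\cong\Ext_\Gamma(H,\phi).\]
\end{lemma}
\begin{proof}
Let $(H',\phi')$ be such an extension and suppose that $g\in H'\setminus M$. Choose $\gamma\in H$ with $\phi(\gamma)\neq e$, and $m$ as in the definition. Both $m$ and $gmg^{-1}$ lie in $\psi^{-1}(H)$, with $\phi'(m)\neq e$ and $\phi'(gmg^{-1})=e$. This is impossible, as they are conjugate in $H'$. So $H'\subseteq M$. Moreover $\ker\psi\subseteq\ker\phi'$, so $(H',\phi')$ is the pull-back of a unique extension of $(H,\phi)$. Pulling back clearly preserves and reflects the order.
\end{proof}

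The next lemma uses the sparse sequence familiar from the embedding theorem of Neumann and Neumann \cite{NN}.
\begin{lemma}\label{lem:free}
For every countable group $\Gamma$ there is a homomorphism from a subgroup of $F_2$ onto $\Gamma$ which is separating in $F_2$.
\end{lemma}
\begin{proof}
Let $F_2=\langle x,y\rangle$ and let $M$ be the normal closure of $y$. It is free on the elements $y_n=x^nyx^{-n}$, $n\in\ZZ$. Choose a sequence $(\gamma_j)_{j\geq0}$ in which every element of $\Gamma$ occurs infinitely often. Put $\psi(y_{2^j})=\gamma_j$, and $\psi(y_n)=e$ if $n$ is not a power of two.

An element $g\notin M$ has the form $m'x^l$ with $m'\in M$ and $l\neq0$. Given $\gamma$, choose $j$ with $\gamma_j=\gamma$ and $2^{j-1}>|l|$, and put $m=y_{2^j}$. Since $2^j+l$ is not a power of two, $gmg^{-1}=m'y_{2^j+l}m'^{-1}$ lies in $\ker\psi$.
\end{proof}

\begin{lemma}\label{lem:thompson}
There is a homomorphism from a subgroup of infinite index in $T$ onto $F_2$ which is separating in $T$.
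\end{lemma}
\begin{proof}
Let $o\in Y$ be the point all of whose digits are zero, and let $M$ be its stabilizer in $T$. The orbit of $o$ is infinite. Near $o$, an element $m\in M$ has the form $P_{w'}\tau_\gamma P_w^{-1}$. The element $\gamma$ is determined by $m$: if two distinct points near $o$ differ only in the coordinate $s$, then their images differ exactly in the coordinate $\gamma s$. The same description shows that $\psi(m)=\gamma$ defines a homomorphism $M\to F_2$. It is surjective, since $\psi(\tau_\gamma)=\gamma$.

Let $g\notin M$ and $\gamma\in F_2$. Choose a brick $P_w(Y)$ which contains $o$ but not $g^{-1}o$. The words $w(s)$ consist of zeros, so $P_wo=o$. Define $m\in T$ to be $P_w\tau_\gamma P_w^{-1}$ on this brick and the identity elsewhere. Then $m\in M$ and $\psi(m)=\gamma$. As $m$ is the identity near $g^{-1}o$, the element $gmg^{-1}$ is the identity near $o$, so it lies in $\ker\psi$.
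\end{proof}

\section{Realization of lattices}\label{sec:realization}
\begin{theorem}[Theorem \ref{thmintro:exact}]\label{thm:exact}
Let $N_0$ be given by \eqref{eq:N0}. Let $L$ be a lattice such that $L^{\op}$ is algebraic and countably based, with compact greatest element. Then there is $\GG\subset S_{N_0}^+$ with $\Sub^\times(\GG)\cong L$.
\end{theorem}
\begin{proof}
If $L$ has one element, take $\GG=\ZZ_2$. Otherwise apply Theorem \ref{thm:group} to $D=L^{\op}$ and $\Sigma=A_5$. Then apply Lemma \ref{lem:transfer} twice, first with Lemma \ref{lem:free} and then with Lemma \ref{lem:thompson}. We obtain $H\subseteq T$ and a surjection $\phi\colon H\to A_5$ with $\Ext_T(H,\phi)\cong D\setminus\{1\}$. Put
\begin{equation}\label{eq:G}
K=K(H,\phi),\qquad\GG=\GG(K,T).
\end{equation}
By Theorem \ref{thm:BZ} and Corollary \ref{cor:lattice}, $\Sub^\times(\GG)\cong D^{\op}=L$.

It remains to find a magic unitary. The homomorphism $\ev_e\colon K\to A_5\subseteq S_5$ gives a magic representation of $\GG$ of size $5$, whose coefficients generate all functions of $f(e)$. Each involution $t_i$ gives the magic representation
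\[\frac12\begin{pmatrix}1+u_{t_i}&1-u_{t_i}\\1-u_{t_i}&1+u_{t_i}\end{pmatrix}.\]
The direct sum of these $k+1$ representations has size $N_0$. The algebra generated by its coefficients contains every $u_g$. By conjugation it contains the functions of each coordinate $f(x)$, and these generate $\OO(K)$. So it is all of $\OO(\GG)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmintro:intervals}]
Necessity follows from Proposition \ref{prop:algebraic}, since intervals in algebraic lattices are algebraic. Conversely, let $L^{\op}$ be algebraic, and let $D$ be $L^{\op}$ with a new greatest element adjoined. Take $\Gamma,H,\phi$ from Theorem \ref{thm:group} and put $\GG=\GG(K(H,\phi),\Gamma)$. By Corollary \ref{cor:lattice}, $\Sub(\GG)$ consists of the trivial subgroup, then $\widehat\Gamma$, and a copy of $L$ above both.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmintro:free}]
Let $E$ be a group containing a non-abelian free group. By Corollary \ref{cor:tuma} it has subgroups with $[H_0,H_1]\cong L^{\op}$. For $H\subseteq E$ write $K_H=\Sigma^{E/H}$ for the group $K(H,\phi)$ with $\phi$ trivial. By Proposition \ref{prop:twisted}, the invariant closed subgroups between $K_{H_1}$ and $K_{H_0}$ are exactly the $K_H$ with $H\in[H_0,H_1]$. By Proposition \ref{prop:subgroups}(i),
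\[[\GG(K_{H_1},E),\GG(K_{H_0},E)]\cong L.\]

(i) and (ii). Take $E=\ZZ_2*\ZZ_3$ and $\Sigma=A_5$. Then $\OO(\GG(K_{H_0},E))$ is generated by three Hopf ${}^*$-subalgebras: the functions of $f(e)$, and the group algebras of the two free factors. They are isomorphic to $\OO(A_5)$, $\OO(\ZZ_2)$ and $\OO(\ZZ_3)$. These three groups have faithful permutation representations of degrees $5,2,3$, and faithful real orthogonal representations of dimensions $3,1,2$. Taking direct sums, we embed $\GG(K_{H_0},E)$ in $S_{10}^+$ and in $O_6^+$. For larger $N$ add trivial representations.

(iii) Take $E=F_2=\langle x,y\rangle$ and $\Sigma=A_N$. Let $\widetilde K_H$ be the group of functions $E/H\to S_N$ of constant sign. It is generated by its subgroup $K_H$ of index two and any constant odd function. An invariant closed subgroup between $\widetilde K_{H_1}$ and $\widetilde K_{H_0}$ contains the constants and meets $K_{H_0}$ in some $K_H$ with $H\in[H_0,H_1]$, so it equals $\widetilde K_H$. Hence the quantum groups $\GG_i=\GG(\widetilde K_{H_i},F_2)$ satisfy $[\GG_1,\GG_0]\cong L$.

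Write $\mathbb C^N=\mathbb C\xi\oplus\xi^\perp$ with $\xi=(1,\dots,1)$. Let $V$ be the representation of $S_N$ on $\xi^\perp$ composed with $\ev_e$, and consider the $N$-dimensional unitary representation
\[U=u_x\oplus(V_{ij}u_y)_{i,j}\]
of $\GG_0$. The ${}^*$-algebra generated by its coefficients contains the products $V_{ij}V_{kl}^*$. Since $V$ is contained in $V\otimes\overline V$, it contains the $V_{ij}$, and therefore also $u_y=\sum_iV_{i1}^*V_{i1}u_y$. As $S_N$ acts faithfully on $\xi^\perp$, this algebra contains all functions of $f(e)$, so it is $\OO(\GG_0)$. Since $\GG_0$ is of Kac type, $U$ embeds it in $U_N^+$.

Finally, $F_2$ fixes the constant functions in $\widetilde K_{H_1}$. So restriction to the constants, together with $u_g\mapsto1$, is a Hopf ${}^*$-homomorphism $\OO(\GG_1)\to\OO(S_N)$. It sends the restriction of $U$ to the permutation representation. Thus $S_N\subset\GG_1\subset\GG_0\subset U_N^+$.
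\end{proof}

\section{Examples and applications}\label{sec:examples}
\subsection{Computing Hopf images}
Let $K$ and $\GG$ be as in \eqref{eq:G}, so that $C^u(\GG)$ is the full crossed product $C(K)\rtimes T$. For $a\in D$ let $K_a\subseteq K$ be the corresponding invariant closed subgroup; thus $K_0=K$ and $K_1$ is trivial.

\begin{theorem}[Theorem \ref{thmintro:points}]\label{thm:points}
Let $\beta\in\Mor(C^u(\GG),B)$ be a morphism which does not factor through the counit, and let $Z\subseteq K$ be the support of $\beta|_{C(K)}$. Then the Hopf image of $\beta$ is $\GG(\overline{\langle Z\rangle},T)$. Every closed quantum subgroup of $\GG$ is the Hopf image of an irreducible representation of $C^u(\GG)$.
\end{theorem}
\begin{proof}
The Hopf image of $\beta$ is non-trivial, so it is one of the $\GG(K_a,T)$. The morphism $\beta$ factors through $C(K_a)\rtimes T$ if and only if $Z\subseteq K_a$. Since $Z$ is $T$-invariant, the first assertion follows.

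The trivial subgroup is the Hopf image of the counit, and $\widehat T$ is the Hopf image of any non-trivial irreducible representation of $T$. Let now $a\neq1$. By Lemmas \ref{lem:transfer} and \ref{lem:thompson}, $K_a$ is a product of infinitely many copies of $A_5$, which $T$ permutes transitively. An open subgroup contains one of these copies, so a proper invariant closed subgroup of $K_a$ has empty interior. Each such subgroup lies in $K_{a\vee p}$ for some compact $p\not\leq a$, and there are only countably many $p$. By Baire's theorem, some $f\in K_a$ lies in no proper invariant closed subgroup of $K_a$.

Consider the natural representation of $C(K)\rtimes T$ on $\ell^2(Tf)$. It is irreducible, because $C(K)$ separates the points of the orbit $Tf$ and $T$ permutes them transitively. Its support is $\overline{Tf}$, which generates $K_a$. So its Hopf image is $\GG(K_a,T)$.
\end{proof}
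For the one-element lattice, where $\GG=\ZZ_2$, Theorem \ref{thmintro:points} is obvious.

\subsection{Prescribed patterns of generation}
Let $\mathrm{cl}$ be any closure operator on a finite set $I$, and let $L$ be its lattice of closed sets. Theorems \ref{thmintro:exact} and \ref{thmintro:points} give $\GG\subset S_{N_0}^+$ and irreducible representations $\beta_i$ whose Hopf images correspond to the sets $\mathrm{cl}\{i\}$. For non-empty $J\subseteq I$, the representation $\beta_j$ factors through the Hopf image of $\bigoplus_{i\in J}\beta_i$ exactly when $j\in\mathrm{cl}(J)$. Apart from its two smallest subgroups, $\GG$ has no closed quantum subgroups other than these Hopf images.

For an infinite example take the chain $L=\mathbb N\cup\{\infty\}$. All elements of $L^{\op}$ are compact, so Theorem \ref{thm:exact} applies. The proper closed quantum subgroups of the resulting quantum permutation group form a single increasing sequence. Together they generate it, although no finite number of them does.

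\subsection{Coamenable examples}
Repnitski\u{\i} and T\r{u}ma \cite{RT} proved that every countably based algebraic lattice is an interval in the subgroup lattice of a countable locally finite group $E$. The first paragraph of the proof of Theorem \ref{thmintro:free} applies to such an interval, and $\GG(K_{H_0},E)$ is coamenable because $E$ is amenable. Hence every lattice as in Theorem \ref{thmintro:free}, and in particular every finite lattice, is an interval in the subgroup lattice of a second countable coamenable compact quantum group of Kac type.

\end{document}
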